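\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper,hmargin=2.7cm,vmargin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Sd}[1]{\mathscr{S}_{#1}(\mathcal{H})}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
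\DeclareMathOperator{\Sp}{spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Spectral conditions for $n$-entire operators\\ with finite deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Silva and Toloza characterized the $n$-entire operators with deficiency
indices $(1,1)$ by three conditions on the spectra of two selfadjoint
extensions. We show that their density condition is superfluous, and we extend
the characterization to all finite indices $(d,d)$, where two spectra no longer
suffice. An explicit inequality for the Weyl function decides whether an
operator is $n$-entire for some $n$. For a given $n$, a series condition is
necessary, and it becomes sufficient when a power of the logarithm is inserted.
Without the logarithm it characterizes a determinantal version of
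$n$-entireness, which for $d=1$ is the original notion.
\end{abstract}

\section{Introduction}

Let $\cH$ be an infinite-dimensional separable Hilbert space and let $d\ge1$ be
an integer. Denote by $\Sd d$ the set of closed symmetric operators $A$ in
$\cH$, densely defined or not, that have deficiency indices $(d,d)$ and are
regular, meaning that $A-zI$ is bounded below for every $z\in\C$. Given
$n\in\Z^+=\{0,1,\dots\}$, such an operator is \emph{$n$-entire} if there is a
polynomial $\mu(z)=\mu_0+z\mu_1+\dots+z^n\mu_n$, whose coefficients are linear
maps $\C^d\to\cH$, with
\begin{equation}\label{eq:def}
\cH=\ran(A-zI)\dotplus\ran\mu(z)\quad\text{for all }z\in\C.
\end{equation}
We call $\mu$ a gauge. The case $n=0$ goes back to M.~G.~Krein
\cite{krein,gorbachuk}. For $d=1$ and general $n$ the notion is due to Silva and
Toloza \cite{ST}, who proved that it is equivalent to three conditions
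(C1)--(C3) on the spectra of two selfadjoint extensions
(theorem~\ref{thm:ST} below). Their result rests on Woracek's work on zero-free
functions associated to a de Branges space \cite{woracek,woracek2}.

That criterion has since been applied to singular Schr\"odinger operators
\cite{STT}, and Baranov and Yakubovich solved a related problem for a single
spectrum \cite{BY}. These works, like the survey \cite{survey}, concern the
scalar case. For $d>1$ there are functional models in spaces of vector-valued
entire functions \cite{gorbachuk,DS,DD}, but we know of no spectral criterion
for the existence of a gauge. The new difficulty is that the problem is
nonlinear. For $d=1$ one has to test whether one specific function lies in a
given space. For $d>1$ one has to construct a matrix function with a prescribed
determinant.

We improve the theorem of \cite{ST} in two ways. First, for $d=1$, condition
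(C3) alone is necessary and sufficient, it being understood that the products
occurring in it converge (theorem~\ref{thm:scalar}). Second, we treat every
finite $d$ (theorem~\ref{thm:main}). Let $h$ be the canonical product over the
spectrum of one selfadjoint extension, and let $M$ be the corresponding Weyl
function. Then $A$ is $n$-entire for some $n$ if and only if this product
converges and $h(x)^2\det M'(x)$ decays at most polynomially on $\R$. For each
fixed $n$ we give a matrix form of (C3) that characterizes the \emph{weakly
$n$-entire} operators, a class that contains the $n$-entire ones and equals it
when $d=1$. With an additional logarithmic factor, the same condition yields a
gauge in the sense of \eqref{eq:def}. We do not know whether this factor can be
dropped when $d\ge2$.

Section~\ref{sec:prelim} contains the definitions, the classical tools and a
functional model. The characterizations are stated in section~\ref{sec:main} and
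proved there, except for the construction of the gauge, which occupies
section~\ref{sec:gauge}. Section~\ref{sec:end} discusses what remains open.

\section{Regular operators and spaces of entire functions}
\label{sec:prelim}

Inner products are antilinear in the first argument, and
$f^\#(z):=\cc{f(\cc z)}$. In estimates, $c$ and $C$ are positive constants that
may change from line to line. We write
\[
L(x):=\log(e+\abs x).
\]

\subsection{On symmetric operators with finite deficiency indices}

Let $A\in\Sd d$. For every $z\in\C$ the quotient $\cH/\ran(A-zI)$ has dimension
$d$. Given a polynomial $\mu$ as above, let $[\mu](z)$ be the exterior product
of the classes of the $d$ columns of $\mu(z)$. It lies in the one-dimensional
space $\bigwedge^d(\cH/\ran(A-zI))$, and \eqref{eq:def} says that it never
vanishes. We call $A$ \emph{weakly $n$-entire} if there are finitely many
polynomials $\mu^{(l)}$ of degree at most $n$ such that
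\[
\sum_l[\mu^{(l)}](z)\ne0\quad\text{for all }z\in\C.
\]
For $d=1$ the map $\mu\mapsto[\mu]$ is linear, so the two notions coincide.

Since the indices are finite and equal, $A$ has selfadjoint operator extensions
in $\cH$. Fix one, $A_\gamma$. By regularity its spectrum is discrete. Let
$\{e_j\}$ be an orthonormal basis with $A_\gamma e_j=x_je_j$. Choose a linear
bijection $\Gamma_0:\C^d\to\ker(A^*-iI)$ and define the \emph{norming vectors}
$v_j:=(x_j+i)\Gamma_0^*e_j\in\C^d$. For $z\notin\Sp(A_\gamma)$ the map
\begin{equation}\label{eq:Gamma}
\Gamma(z)y:=\left[I+(z-i)(A_\gamma-zI)^{-1}\right]\Gamma_0y
=\sum_j\frac{v_j^*y}{x_j-z}\,e_j
\end{equation}
is a bijection of $\C^d$ onto $\ker(A^*-zI)$. Moreover,
\begin{equation}\label{eq:dom}
\dom(A)=\Big\{\phi\in\dom(A_\gamma):\sum_j\inner{e_j}{\phi}v_j=0\Big\}.
\end{equation}
The $v_j$ span $\C^d$ and satisfy $\sum\abs{v_j}^2/(1+x_j^2)<\infty$. Those that
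belong to one eigenvalue are linearly independent, because $A$ has no
eigenvalues. Conversely, data with these properties and $\abs{x_j}\to\infty$
define an operator in $\Sd d$ through \eqref{eq:dom}. The Weyl function
\[
M(z):=\sum_j\left(\frac1{x_j-z}-\frac{x_j}{1+x_j^2}\right)v_jv_j^*
\]
obeys
\begin{equation}\label{eq:weyl}
M(z)-M(w)^*=(z-\cc w)\,\Gamma(\cc z)^*\Gamma(\cc w).
\end{equation}

We say that the sequence $\{x_j\}$ satisfies (P) if
\begin{equation}\label{eq:product}
h(z):=z^m\lim_{r\to\infty}\prod_{0<\abs{x_j}\le r}\left(1-\frac z{x_j}\right)
\end{equation}
exists locally uniformly, where $m$ is the number of $j$ with $x_j=0$.
Equivalently, $\sum_{x_j\neq0}x_j^{-2}$ converges and (C1) below holds. For
$d=1$ the spectra of the canonical selfadjoint extensions interlace, so (P)
holds for all of them or for none. The result to be improved is the following
\cite[section 3]{ST}.

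\begin{theorem}[Silva--Toloza, after Woracek]\label{thm:ST}
Let $A_0\ne A_\gamma$ be canonical selfadjoint extensions of $A\in\Sd1$ and let
$\Sp(A_\gamma)=\{x_j\}$. Write $x_j^\pm$ for the positive and the negative
points of this set, ordered by modulus. Then $A$ is $n$-entire if and only if:
\begin{enumerate}[(C1)]
\item $\lim_{r\to\infty}\sum_{0<\abs{x_j}\le r}1/x_j$ exists;
\item $\lim j/x_j^+=-\lim j/x_j^-<\infty$, a limit over a finite sequence being
read as $0$;
\item $\sum_{x_j\ne0}\abs{x_j^{2n}h_0(x_j)h_\gamma'(x_j)}^{-1}<\infty$, where
$h_0$ and $h_\gamma$ are the products \eqref{eq:product} over $\Sp(A_0)$ and
$\Sp(A_\gamma)$.
\end{enumerate}
\end{theorem}

\subsection{On functions of bounded type}

Let $H^r_\pm$ and $\cN^\pm$ be the Hardy and Smirnov classes of the half-planes
$\C^\pm$. For vectors and matrices, membership is understood entrywise, and
functions are identified with their boundary values. A scalar or square matrix
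function is \emph{outer} if it and its inverse lie in the Smirnov class. It is
\emph{inner} if it lies in $H^\infty_+$ and is unitary almost everywhere on
$\R$. We use the following classical facts; see \cite{levin,RR} for the first
three and \cite{WM} for the last.

\begin{enumerate}[(F1)]
\item $\cN^\pm\cap L^r(\R)=H^r_\pm$. A scalar outer function is determined, up
to a unimodular constant, by its modulus on $\R$. A zero-free holomorphic
function with a bounded continuous argument is outer.
\item (Krein) An entire function of bounded type in both half-planes is of
exponential type; these functions form the Cartwright class. If the function
lies in both $\cN^+$ and $\cN^-$, its type is zero.
\item (Cartwright, Levinson) If a function of the Cartwright class has only real
zeros, then they satisfy (P) and (C2), and the function is a constant multiple
of $e^{i\tau z}h(z)$ with $\tau\in\R$.
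\item (Wiener, Masani) Let $X\ge0$ be a matrix function on $\R$ such that
$\norm X$ and $\log\det X$ are integrable against $dx/(1+x^2)$. Then $X=OO^*$
with $O$ outer in $\C^+$. The same holds for $\C^-$.
\end{enumerate}

\subsection{A functional model for operators in $\Sd d$}

The model below is a vector-valued de Branges space; compare \cite{DS}. We give
the construction because the normalization of its determinant matters. In this
subsection $h$ is any entire function whose zeros, with multiplicities, are the
$x_j$. Whenever (P) holds, $h$ will be the function \eqref{eq:product}.

\begin{proposition}
There is an entire $d\times d$ matrix function $\Xi$ with $\det\Xi=h$ such that
\[
\Phi(z):=\Xi(z)\Gamma(\cc z)^*,\qquad
E_\pm(z):=\sqrt\pi\,\Xi(z)\left(M(z)\pm iI\right)
\]
are entire. For every $z\in\C$, $\Phi(z)$ maps $\cH$ onto $\C^d$ and has kernel
$\ran(A-zI)$.
\end{proposition}

\begin{proof}
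Let $a_1,a_2,\dots$ be the distinct eigenvalues, and let $P_k$ be the orthogonal
projection onto $\Span\{v_j:x_j=a_k\}$. Take Weierstrass factors $g_k$, each
with a single simple zero at $a_k$, such that $\sum\abs{1-g_k}$ converges
locally uniformly. Put $\Xi_0=I$ and $\Xi_k=(I-R_k+g_kR_k)\Xi_{k-1}$, where
$R_k$ is the orthogonal projection onto $\Xi_{k-1}(a_k)\ran P_k$. The limit
$\Xi$ satisfies $\Xi(a_k)P_k=0$, and $h/\det\Xi$ is entire and zero-free. After
multiplying $\Xi$ by a $d$-th root of this quotient, we have $\det\Xi=h$.

Let $Z_k(z):=(a_k-z)P_k+I-P_k$. Then $\Xi Z_k^{-1}$ is holomorphic at $a_k$, and
its determinant does not vanish there. The functions $Z_kM$ and
$Z_k(z)\Gamma(\cc z)^*$ are holomorphic at $a_k$ as well. At $a_k$ the latter
sends $e_j$ to $v_j$ if $x_j=a_k$, and to $(I-P_k)v_j/(x_j-a_k)$ otherwise, so
it is onto. Hence $\Phi$ and $E_\pm$ are entire, and $\Phi(z)$ is always onto.
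Finally, $\Phi(z)(A-zI)=0$ for nonreal $z$, hence for all $z$, and both
$\ran(A-zI)$ and $\ker\Phi(z)$ have codimension $d$.
\end{proof}

Thus $\ran\Phi(z)^*=\ker(A^*-\cc zI)$, and $D(z):=\det\Phi(z)\Phi(z)^*$ is
continuous and positive. By the Cauchy--Binet formula,
\begin{equation}\label{eq:D}
D(z)=\abs{h(z)}^2\det\sum_j\frac{v_jv_j^*}{\abs{x_j-z}^2}
=\sum_{j_1<\dots<j_d}
\abs{\frac{h(z)\det(v_{j_1},\dots,v_{j_d})}{(z-x_{j_1})\cdots(z-x_{j_d})}}^2 .
\end{equation}
In particular $D(x)=\abs{h(x)}^2\det M'(x)$ on $\R$.

Let $\cB_n$ be the space of entire functions $f:\C\to\C^d$ such that
$(z\pm i)^{-n}E_\pm^{-1}f\in H^2_\pm$ for both signs. Let $\cB_n^d$ be the set
of $d\times d$ matrices with columns in $\cB_n$.

\begin{proposition}\label{prop:model}
The functions $f$ on $\R$ with $E_\pm^{-1}f\in H^2_\pm$ are exactly the
restrictions of the functions $\Phi(\cdot)\phi$, $\phi\in\cH$, and the latter
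make up $\cB_0$. Moreover, $\cB_n=\cB_0+z\cB_0+\dots+z^n\cB_0$. Consequently,
$A$ is $n$-entire if and only if $\det F$ is zero-free for some $F\in\cB_n^d$,
and weakly $n$-entire if and only if some finite sum of such determinants is
zero-free.
\end{proposition}

\begin{proof}
The function $\Theta:=E_+^{-1}E_-=(M+iI)^{-1}(M-iI)$ is inner. By
\eqref{eq:weyl},
\[
E_+(z)^{-1}\Phi(z)\left(E_+(w)^{-1}\Phi(w)\right)^*
=\frac{I-\Theta(z)\Theta(w)^*}{-2\pi i(z-\cc w)},\qquad z,w\in\C^+ .
\]
This is the reproducing kernel of
$H^2_+\ominus\Theta H^2_+=\{g\in H^2_+:\Theta^{-1}g\in H^2_-\}$. Therefore
$\phi\mapsto E_+^{-1}\Phi\phi$ maps $\cH$ onto that space. The same argument
applies in $\C^-$, and the first assertion follows.

Clearly $z^k\cB_0\subset\cB_n$ for $k\le n$. Conversely, given $f\in\cB_n$ with
$n\ge1$, choose $f_0\in\cB_0$ with $f_0(i)=f(i)$. Then
$(f-f_0)/(z-i)\in\cB_{n-1}$, and induction gives the second assertion. So
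$\cB_n^d$ consists of the functions $\Phi(z)\mu(z)$ with $\deg\mu\le n$. Since
$\Phi(z)$ identifies $\cH/\ran(A-zI)$ with $\C^d$, it identifies $[\mu](z)$ with
$\det\Phi(z)\mu(z)$.
\end{proof}

The eigenvalues of $M(z)\pm iI$ lie in $\C^\pm$ when $z\in\C^\pm$. Hence, by
(F1),
\begin{equation}\label{eq:outer}
\det E_\pm/h\quad\text{is outer in }\C^\pm .
\end{equation}

\section{Spectral characterization of $n$-entire operators}
\label{sec:main}

Consider a finite family of points $t_k\in\R$ and operators $Q_k\ge0$ on $\cH$.
We call it \emph{admissible} if
\[
\ran Q_k\subset\ker(A^*-t_kI),\qquad\sum_kQ_k\le I .
\]
Write $\det Q_k$ for the determinant of $Q_k$ on the $d$-dimensional space
$\ker(A^*-t_kI)$. Assuming (P), define for $s\in\R$ and $\kappa\ge0$
\[
\Sigma(s,\kappa):=\sup\sum_k\frac{L(t_k)^\kappa}{(1+t_k^2)^s}
\left(\frac{\det Q_k}{D(t_k)}\right)^{1/d},\qquad D(x)=h(x)^2\det M'(x),
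\]
the supremum being over all admissible families. For $d=1$ the eigenprojections
of $A_\gamma$ give the series $\sum(1+x_j^2)^{-n}/D(x_j)$ when $s=n$ and
$\kappa=0$. This is equivalent to the series in (C3), as $D(x_j)$ is
proportional to $\abs{h_0(x_j)h_\gamma'(x_j)}$.

\begin{theorem}\label{thm:main}
Let $A\in\Sd d$ and $n\in\Z^+$.
\begin{enumerate}[(i)]
\item $A$ is weakly $n$-entire if and only if (P) holds and
$\Sigma(n,0)<\infty$. In particular, these conditions are necessary for $A$ to
be $n$-entire.
\item If (P) holds and $\Sigma(n,\kappa)<\infty$ for some $\kappa>8/d$, then $A$
is $n$-entire.
\item $A$ has a gauge of some degree if and only if (P) holds and, for some
$s\in\R$ and $c>0$,
\begin{equation}\label{eq:lower}
h(x)^2\det M'(x)\ge c\,(1+x^2)^{-sd},\qquad x\in\R .
\end{equation}
More precisely, a weakly $n$-entire operator satisfies \eqref{eq:lower} with
$s=n$, while (P) and \eqref{eq:lower} with $s<n-\frac12$ imply that $A$ is
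$n$-entire.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:scalar}
In the setting of theorem~\ref{thm:ST}, $A$ is $n$-entire if and only if the
product $h_\gamma$ converges and (C3) holds. In particular, (C2) may be deleted
from that theorem.
\end{theorem}

The next lemma is the reason why neither theorem needs a density condition. For
functions assumed beforehand to be of exponential type, results related to case
(b) can be found in \cite{sherstyukov}.

\begin{lemma}\label{lem:cartwright}
Assume (P) and one of the following, for some $N\ge0$:
\begin{enumerate}[(a)]
\item $D(x)\ge c(1+\abs x)^{-N}$ on $\R$;
\item $\abs{h'(x_j)}\ge c(1+\abs{x_j})^{-N}$ for all $j$.
\end{enumerate}
Then $h$ is in the Cartwright class and $1/h\in\cN^+$.
\end{lemma}

\begin{proof}
The modulus $\abs{h(x+iy)}$ is nondecreasing in $y\ge0$, and this remains true
when finitely many linear factors are removed from $h$. We claim that $1/h$ is
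polynomially bounded in $\im z\ge1$.

In case (a), the last expression in \eqref{eq:D} gives $D(x+iy)\ge D(x)$. The
middle one gives $D(z)\le C\abs{h(z)}^2(1+\abs z)^{2d}$ for $\im z\ge1$. The
claim follows.

In case (b) it suffices to bound $\abs{h(x+i)}$ from below for large $\abs x$,
say for $x>0$. If there are only finitely many positive zeros, every factor in
\eqref{eq:product} has modulus at least one for large $x$. Otherwise $x$ lies
between consecutive zeros $0<a<b$. Put $g(z):=h(z)/((z-a)(z-b))$. On $[a,b]$ the
function $\log\abs{g(x)}+N\log(1+x)$ is concave, and at both endpoints it is at
least $\log(c/(b-a))$. It is therefore at least that large on the whole
interval, and
\[
\abs{h(x+i)}\ge\abs{x+i-a}\abs{x+i-b}\abs{g(x)}\ge\tfrac c2(1+x)^{-N}.
\]

By the claim, $h(z+i)$ is of bounded type in $\C^+$. So is $h$, because
$\abs{h(z)/h(z+i)}\le1$ there. As $h=h^\#$, it belongs to the Cartwright class.
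Being entire and zero-free in $\C^+$, it equals $e^{-i\tau z}$ times an outer
function, with $\tau\in\R$. Since $\abs{h(iy)}$ is nondecreasing, $\tau\ge0$.
Thus $1/h\in\cN^+$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:scalar}]
Necessity is contained in theorem~\ref{thm:ST}. Conversely, assume (P) and (C3).
By interlacing, one of $\pm h_0/h_\gamma$ is a Herglotz function, so its
residues satisfy $\abs{h_0(x_j)/h_\gamma'(x_j)}\le C(1+x_j^2)$. The terms of the
series in (C3) are bounded, whence
$\abs{h'_\gamma(x_j)}^2\ge c(1+x_j^2)^{-n-1}$. Lemma~\ref{lem:cartwright}(b) and
(F3) yield (C1) and (C2), and theorem~\ref{thm:ST} applies.
\end{proof}

We turn to general $d$. The operators $Q\ge0$ with range in $\ker(A^*-tI)$ are
those of the form
\begin{equation}\label{eq:QP}
Q=\Phi(t)^*P\,\Phi(t),\quad P\ge0,\qquad\text{and then }\det Q=D(t)\det P .
\end{equation}
A single orthogonal projection is an admissible family, so
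\begin{equation}\label{eq:single}
D(t)\ge\Sigma(n,0)^{-d}(1+t^2)^{-nd}.
\end{equation}

\begin{proof}[Proof of necessity in theorem~\ref{thm:main}(i)]
Let $p=\sum_l\det\Phi\mu^{(l)}$ be zero-free. By \eqref{eq:outer} and the
definition of $\cB_n$, the quotient $p/h$ is of bounded type in both
half-planes. Thus $h/p$ is a function of the Cartwright class with zeros $x_j$,
and (F3) gives (P). Now take for $h$ the product \eqref{eq:product}. The same
argument shows that $\abs p$ is constant on $\R$. Hence
$\max_l\abs{\det\Phi(t)\mu^{(l)}(t)}\ge c$ for all $t\in\R$.

For an admissible family, \eqref{eq:QP}, the inequality of the means and the
Cauchy--Schwarz inequality give
\begin{align*}
\left(\frac{\det Q_k}{D(t_k)}\right)^{1/d}
&\le C\sum_l\left(\det\mu^{(l)}(t_k)^*Q_k\,\mu^{(l)}(t_k)\right)^{1/d}\\
&\le C(1+t_k^2)^n\sum_l\sum_{m=0}^n\tr\left(\mu^{(l)*}_mQ_k\,\mu_m^{(l)}\right).
\end{align*}
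Divide by $(1+t_k^2)^n$, sum over $k$, and use $\sum Q_k\le I$.
\end{proof}

Both sufficiency statements start from a matrix in $\cB_n^d$ whose determinant
is large on $\R$, though it may have zeros in $\C^-$.

\begin{proposition}\label{prop:FG}
Assume (P) and $\Sigma:=\Sigma(n,\kappa)<\infty$, where $\kappa\ge0$. Then there
are $F,G\in\cB_n^d$ such that $S:=F^{-1}G$ is inner and $p:=\det F$ satisfies
\[
\det G=p^\#,\qquad\abs p\ge1\text{ in }\C^+,\qquad
\abs{p(x)}\ge L(x)^{\kappa d/2}\text{ on }\R .
\]
\end{proposition}

\begin{proof}
Put $\omega(t):=L(t)^\kappa(1+t^2)^{-n}$. We first find an operator $T\ge0$ with
$\tr T\le d\Sigma$ such that $W(t):=\Phi(t)T\Phi(t)^*$ satisfies
\begin{equation}\label{eq:W}
\det W(t)\ge\omega(t)^d
\end{equation}
for all $t\in\R$. These conditions are closed in the weak-$*$ topology of the
trace class, so by compactness it suffices to treat finitely many points $t_k$.

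We work on the finite-dimensional span of the spaces $\ker(A^*-t_kI)$. The set
\[
\mathcal K:=\Big\{\sum_k\Phi(t_k)^*P_k\Phi(t_k):\ P_k\ge0,\
\sum_k\omega(t_k)(\det P_k)^{1/d}\ge1\Big\}
\]
is convex, since $\det^{1/d}$ is concave. By \eqref{eq:QP} and homogeneity, its
elements have norm at least $1/\Sigma$. So it is disjoint from the open convex
set $\{X=X^*:X<I/\Sigma\}$. Let $X\mapsto\tr TX$ be a separating functional that
is bounded above on the latter set. This forces $T\ge0$. Normalizing
$\tr T=d\Sigma$, we get $\tr TX\ge d$ on $\mathcal K$. In particular
$\tr PW(t_k)\ge d\,\omega(t_k)$ for every $P>0$ with $\det P=1$. The infimum of
the left side over such $P$ is $d(\det W(t_k))^{1/d}$, which proves
\eqref{eq:W}.

Write $T=\sum_k\inner{\phi_k}{\cdot}\phi_k$ with $\sum\norm{\phi_k}^2<\infty$,
and let $f_k:=\Phi\phi_k$. The functions
\[
E_\pm^{-1}W(E_\pm^{-1})^*=\sum_k(E_\pm^{-1}f_k)(E_\pm^{-1}f_k)^*
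\]
are integrable on $\R$. The determinant of each dominates the squared modulus of
a determinant with entries in $H^2_\pm$ that is not identically zero. By (F4)
they equal $O_\pm O_\pm^*$ with $O_\pm\in H^2_\pm$ outer. Put $F_0:=E_+O_+$ and
$G_0:=E_-O_-$, so that $F_0F_0^*=G_0G_0^*=W$ on $\R$. The function
\[
\Theta^{-1}O_+=E_-^{-1}F_0
=\Big[\sum_k(E_-^{-1}f_k)(E_+^{-1}f_k)^*\Big](O_+^{-1})^*
\]
lies in $L^2$. It also lies in $\cN^-$, because the bracket is in $H^1_-$. By
(F1) and proposition~\ref{prop:model}, $F_0\in\cB_0^d$. In the same way
$G_0\in\cB_0^d$. The function $F_0^{-1}G_0=O_+^{-1}E_+^{-1}G_0$ is in $\cN^+$
and unitary on $\R$, so it is inner.

By \eqref{eq:outer}, $\det F_0/h$ and $(\det G_0)^\#/h$ are outer in $\C^+$, and
they have the same modulus on $\R$. Multiplying $G_0$ by a unimodular constant,
we get $\det G_0=(\det F_0)^\#$. Now set $F:=(z+i)^nF_0$ and $G:=(z-i)^nG_0$.
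The bound on $\R$ follows from \eqref{eq:W}. By \eqref{eq:single} and
lemma~\ref{lem:cartwright}(a), $1/h\in\cN^+$. Hence $1/p\in\cN^+$, and so
$\abs{1/p}\le1$ in $\C^+$.
\end{proof}

For an inner matrix function $S$, let $K(S)$ be the space of vector functions
$u\in H^\infty_+$ with $S^*u\in H^\infty_-$. The next lemma is a bounded,
matrix-valued relative of the weak factorization of pseudocontinuable functions
studied by Baranov, Bessonov and Kapustin \cite{BBK}.

\begin{lemma}\label{lem:tensor}
Every element of $K(S_1\otimes S_2)$ is a finite sum of products $u_1\otimes u_2$
with $u_1\in K(S_1)$ and $u_2\in K(S_2)$.
\end{lemma}

\begin{proof}
Identify $u_1\otimes u_2$ with the matrix $u_1u_2^{\top}$, and let a bar denote
entrywise conjugation on $\R$. We are given $Y\in H_+^\infty$ with
$S_1^*Y\cc{S_2}\in H^\infty_-$, and we may assume $\norm Y_\infty\le\frac12$. By
(F4) and (F1),
\[
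X:=\begin{pmatrix}I&Y\cc{S_2}\\S_2^\top Y^*&I\end{pmatrix}=OO^*,
\qquad O=\begin{pmatrix}O_1\\O_2\end{pmatrix},\qquad O^{\pm1}\in H_+^\infty .
\]
All four blocks of $\diag(S_1^*,\cc{S_2})X$ lie in $H^\infty_-$. Multiplying on
the right by $(O^{-1})^*$, we see that $S_1^*O_1$ and $\cc{S_2}O_2$ lie in
$H^\infty_-$. So the columns of $O_1$ are in $K(S_1)$, and those of
$O_3:=S_2\cc{O_2}$ are in $K(S_2)$. Finally,
$Y=O_1O_2^*S_2^\top=O_1O_3^\top$.
\end{proof}

\begin{proof}[Proof of sufficiency in theorem~\ref{thm:main}(i)]
Take $F,G,S,p$ from proposition~\ref{prop:FG} with $\kappa=0$. Let
$\varepsilon\in(\C^d)^{\otimes d}$ be the antisymmetric tensor with
$\varepsilon_{1\dots d}=1$. Since $\det S=\cc p/p$ on $\R$, we have
$(S^{\otimes d})^*(\varepsilon/p)=\varepsilon/\cc p$. Thus
$\varepsilon/p\in K(S^{\otimes d})$. Applying lemma~\ref{lem:tensor} repeatedly,
we write $\varepsilon/p$ as a finite sum of tensors
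$u_1\otimes\dots\otimes u_d$ with all $u_m\in K(S)$. The determinant is a linear
functional on tensors, so
\[
d!/p=\sum_l\det V_l
\]
for finitely many matrices $V_l$ with columns in $K(S)$.

For $u\in K(S)$, the function $Fu$ in $\C^+$ and the function $G(S^*u)$ in
$\C^-$ are bounded on bounded sets and have equal boundary values. Together they
form an entire function, which clearly lies in $\cB_n$. Hence $FV_l\in\cB_n^d$
and $\sum_l\det FV_l=d!$.
\end{proof}

Part (ii) is proved in the next section. We now deduce (iii) from it.

\begin{proof}[Proof of theorem~\ref{thm:main}(iii)]
Necessity follows from (i) and \eqref{eq:single}. Assume (P) and
\eqref{eq:lower} with $s<n-\frac12$. For $r\ge1$ let $\mathcal M_r$ be spanned
by the $e_j$ with $\abs{x_j}\le2r$ and by the vectors
$\sum_{\abs{x_j}>2r}x_j^{-1}(v_j^*y)e_j$, $y\in\C^d$. By
lemma~\ref{lem:cartwright}(a), $h$ is of exponential type, so
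$\dim\mathcal M_r\le Cr$.

If $\abs t\le r$ and $\abs{x_j}>2r$, then
$\abs{(x_j-t)^{-1}-x_j^{-1}}\le\frac12\abs{x_j-t}^{-1}$. By \eqref{eq:Gamma},
every unit vector of $\ker(A^*-tI)$ is then within distance $\frac12$ of
$\mathcal M_r$. By continuity of $\Phi$ this also holds when $t$ is an
eigenvalue of $A_\gamma$. Let $\mathcal P_r$ be the orthogonal projection onto
$\mathcal M_r$. Every admissible family satisfies
\[
\sum_{\abs{t_k}\le r}\tr Q_k\le\tfrac43\sum_k\tr\mathcal P_rQ_k
\le\tfrac43\dim\mathcal M_r\le Cr .
\]
As $(\det Q_k)^{1/d}\le\tr Q_k$, summation over dyadic intervals gives
\[
\Sigma(n,\kappa)\le C\sum_{m\ge1}m^\kappa\,2^{m(1+2s-2n)}<\infty
\]
for every $\kappa$. Now apply (ii).
\end{proof}

The number $\frac12$ in (iii) cannot be lowered. Let $n\ge1$, and let each
$j\in\Z$ be an eigenvalue of multiplicity $d$, with orthogonal norming vectors
of squared length $(1+\abs j)^{1-2n}$. Then \eqref{eq:lower} holds with
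$s=n-\frac12$, while the eigenprojections show that $\Sigma(n,0)=\infty$.

\begin{example}
Let $d=2$ and $x_j=j+\frac12$, $j\in\Z$. Put $v_j=(1,0)^\top$ for $j\ge0$ and
$v_j=(0,1)^\top$ for $j<0$. Then $A$ is an orthogonal sum of two operators with
indices $(1,1)$. Up to sign, each has an extension with the spectrum of the
harmonic oscillator. Both violate (P), so neither has a gauge of any degree. For
$A$ itself, $h(z)=\cos\pi z$ and
\[
D(x)=\cos^2\pi x\sum_{j\ge0}\frac1{(x_j-x)^2}\sum_{j<0}\frac1{(x_j-x)^2}
\asymp\frac1{1+\abs x}.
\]
By (iii), $A$ is $1$-entire but not $0$-entire.
\end{example}

\begin{example}
For $d=2$ the spectra of two extensions do not decide whether a gauge exists.
Let $y_k=2^{-\abs k-1}$, and let $m_{\rm e}(z)$ and $m_{\rm o}(z)$ be the
products of the factors $1+y_k/(k-z)$ over the even and the odd integers.
Consider
\[
\diag(m_{\rm e},m_{\rm o}),\qquad
\diag\left(-m_{\rm o}\cot\tfrac{\pi z}2,\ m_{\rm e}\tan\tfrac{\pi z}2\right).
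\]
The argument of each diagonal entry at $z\in\C^+$ is the angle subtended at $z$
by a union of disjoint intervals. So the entries are Herglotz functions, and
they stay bounded as $z\to i\infty$. Up to a real constant, each matrix is
therefore the Weyl function of an operator in $\Sd2$. The poles and the zeros of
the entries form the spectra of two selfadjoint extensions whose intersection is
that operator. In both cases these spectra are $\Z$ and $\{k+y_k:k\in\Z\}$.

For the first operator $\abs{v_k}^2\asymp y_k$, so $D(k)\le Cy_k$ and there is
no gauge of any degree. For the second $\abs{v_k}\asymp1$, so $D\asymp1$ on $\R$
and the operator is $1$-entire.
\end{example}

\section{On the construction of a gauge}
\label{sec:gauge}

Here we prove theorem~\ref{thm:main}(ii) by removing the zeros of the
determinant obtained in proposition~\ref{prop:FG}. A random unitary matrix moves
them to the real line, and a partial fraction series then divides them out of
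one column. The series is controlled by the following inequality. Its proof uses
the conformal map of Marchenko and Ostrovskii \cite{MO}.

\begin{lemma}\label{lem:phase}
Let $p$ be entire, with $\abs p\ge1$ in $\C^+$ and $p^\#/p$ a nonconstant inner
function. Write $p(x)=\abs{p(x)}e^{-i\varphi(x)}$ on $\R$ with $\varphi$
continuous, so that $\varphi'>0$. Then, with an absolute constant $C$,
\[
\abs{\varphi(x)-\varphi(t)}\le C\abs{x-t}\abs{p(t)}\varphi'(t),\qquad x,t\in\R.
\]
\end{lemma}

\begin{proof}
Fix $t$. Multiplying $p$ by a unimodular constant, assume $\varphi(t)=0$. The
real entire function $b:=(p^\#-p)/2i$ equals $\abs p\sin\varphi$ on $\R$. Thus
$b(t)=0$ and $b'(t)=\lambda:=\abs{p(t)}\varphi'(t)$.

For $-1<a<1$ the function $(p^\#-ia)/(p+ia)$ is bounded in $\C^+$, unimodular on
$\R$ and not identically $1$. So it omits the value $1$ in $\C^+$, that is,
$b\ne a$ there. Being an open map, $b$ omits all of $[-1,1]$ in $\C^+$.
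Therefore the branch of $k:=\arcsin b$ with $k(t)=0$ continues analytically to
$\C^+$ and takes no real value there. Since $k'(t)=\lambda>0$, it is a Herglotz
function. So is $-1/k$, whose measure has mass $1/\lambda$ at $t$. Hence
\[
\frac1{\abs{k(z)}}\ge\im\frac{-1}{k(z)}\ge\frac{\im z}{\lambda\abs{z-t}^2}.
\]
It follows that $\abs{b(x+ir)}\le\sinh2\lambda r$ when $\abs{x-t}\le r$. By
(F2), $b$ is of exponential type. It is real with real zeros, so
$\abs{b(x+iy)}$ is nondecreasing in $\abs y$ by Hadamard's factorization. Thus
\[
\abs{b(z)}\le\sinh2\lambda r\qquad\text{for }\abs{z-t}\le r,\ r>0 .
\]

Now let $r=\abs{x-t}$. If $\lambda r\le\frac14$, then
$\abs{\sin\varphi}\le\sinh2\lambda r<1$ between $t$ and $x$, so
$\abs{\varphi(x)}\le C\lambda r$. If $\lambda r>\frac14$, apply Jensen's formula
to $b(z)/(\lambda(z-t))$ in the disc $\abs{z-t}\le er$. It shows that $b$ has at
most $\log2+2e\lambda r$ zeros with $0<\abs{z-t}\le r$. Hence
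$\abs{\varphi(x)}\le\pi(1+\log2+2e\lambda r)\le C\lambda r$.
\end{proof}

Assume from now on the hypothesis of theorem~\ref{thm:main}(ii). In view of (i)
we may suppose $d\ge2$. Write $\kappa d/2=4+2\eta$ with $\eta>0$, and take
$F,G,S,p$ from proposition~\ref{prop:FG}. The function $\det S=p^\#/p$ is not
constant. Otherwise $\abs p\ge1$ in all of $\C$, so $p$ would be constant,
contrary to $\abs p\ge L^{4+2\eta}$.

Let $\varphi$ be the phase of $p$, shifted so that $\varphi(0)=0$, and put
$\psi(x):=\varphi(x)+x$. By lemma~\ref{lem:phase},
\begin{equation}\label{eq:linear}
\abs{\varphi(x)}\le\abs{\psi(x)}\le C\abs x .
\end{equation}
The function $S$ is analytic and unitary on $\R$ and contractive in $\C^+$.
Hence $\Lambda:=-iS'S^*\ge0$ on $\R$, and $\tr\Lambda=2\varphi'$. Define
\[
\beta(x,t):=\frac{\norm{S(x)-S(t)}}{\abs{x-t}\abs{p(t)}\varphi'(t)} .
\]

\begin{lemma}\label{lem:beta}
For real $x\ne t$,
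\[
\beta(x,t)\le\frac C{1+\abs{\varphi(x)-\varphi(t)}},\qquad
\beta(x,t)\varphi'(t)\le\frac{C\,L(t)^{-4-2\eta}\,\psi'(t)}{1+\abs{\psi(x)-\psi(t)}}.
\]
\end{lemma}

\begin{proof}
We have $\norm{S'}\le2\varphi'\le2\psi'$. Therefore
$\norm{S(x)-S(t)}\le4\delta/(1+\delta)$, both for
$\delta=\abs{\varphi(x)-\varphi(t)}$ and for $\delta=\abs{\psi(x)-\psi(t)}$.
Lemma~\ref{lem:phase} now gives the first bound.

Since $L(t)\le L(x)+\log(1+\abs{x-t})$, there is a constant $C_1$ with
$L(t)^{4+2\eta}\le C_1\abs{x-t+i}L(x)^{4+2\eta}$ for all real $x,t$. The function
\[
C_1L(t)^{-4-2\eta}(z-t+i)e^{-iz}p(z)
\]
thus has modulus at least one on $\R$. The same holds in $\C^+$, where its
reciprocal is bounded. Up to a constant, its phase is $\psi(x)+\arctan(x-t)$,
whose derivative at $t$ is at most $2\psi'(t)$. Lemma~\ref{lem:phase} yields
\[
\abs{\psi(x)-\psi(t)}\le C\abs{x-t}\abs{p(t)}L(t)^{-4-2\eta}\psi'(t),
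\]
and the second bound follows.
\end{proof}

Let $U$ be a Haar distributed unitary $d\times d$ matrix, and let $u$ be an
independent, uniformly distributed unit vector of $\C^d$. We write $\Ex$ for
expectation. Put
\[
q:=\det(F-GU)=p\det(I-SU).
\]
Conjugating on $\R$ gives $q^\#=(-1)^d\,\cc{\det U}\,q$. For $x\in\R$ and a unit
eigenvector $w$ of $S(x)U$ with simple eigenvalue $\zeta$, set
\[
\nu:=\frac{\inner w{\Lambda(x)w}}{\varphi'(x)},\qquad
\sigma:=\abs{\inner uw}^2,\qquad
\Pi:=\prod_{\zeta'\ne\zeta}\abs{\zeta-\zeta'},\qquad
\xi:=\frac1{\nu\,\Pi\sqrt\sigma},
\]
where $\zeta'$ runs over the other eigenvalues. Note that $\nu\le2$ and
$\xi\ge2^{-d}$. Call $(x,w)$ \emph{good} if both $\nu$ and $\sigma$ are at least
$(1+x^2)^{-1}$. The proof of the next lemma is a form of the familiar spectral
averaging over boundary conditions.

\begin{lemma}\label{lem:random}
Almost surely the zeros $\lambda_j$ of $q$ are real and simple, and each
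$\ker(I-S(\lambda_j)U)$ is spanned by a unit vector $w_j$. Let $\xi_j$ be the
value of $\xi$ at $(\lambda_j,w_j)$.
\begin{enumerate}[(a)]
\item Almost surely, an interval on which $\varphi$ increases by at most one
contains at most $d$ zeros.
\item Almost surely, the numbers $c_j:=1/(q'(\lambda_j)\inner u{w_j})$ are
finite, $\abs{c_j}=\xi_j/(\abs{p(\lambda_j)}\varphi'(\lambda_j))$, and all but
finitely many $(\lambda_j,w_j)$ are good.
\item For every measurable $\chi\ge0$,
\[
\Ex\sum_{j\ \mathrm{good}}\xi_j^2\chi(\lambda_j)
\le C\int_\R\chi(t)L(t)^2\varphi'(t)\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $x$ the matrix $S(x)U$ is Haar distributed. Choose one of its $d$
eigenvectors at random. By invariance under conjugation, its direction is
uniform and independent of $\Pi$. It follows that $\nu$, $\sigma$ and $\Pi$ are
independent. For a fixed unit vector $w_0$, the event
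$\abs{\inner{w_0}w}^2<\delta$ has probability at most $(d-1)\delta$. If $w_0$
belongs to the largest eigenvalue of $\Lambda(x)$, then
$\nu\ge\frac2d\abs{\inner{w_0}w}^2$. So each of the events $\nu<\delta$ and
$\sigma<\delta$ has probability at most $C\delta$. By Weyl's integration
formula, the eigenvalues have a joint density proportional to
$\prod_{l<m}\abs{\zeta_l-\zeta_m}^2$, whence $\Ex\,\Pi^{-2}<\infty$.
Consequently
\begin{equation}\label{eq:moments}
\Ex\left[\nu\mathbf 1_{\rm not\ good}\right]\le\frac C{1+x^2},\qquad
\Ex\left[\nu\xi^2\mathbf 1_{\rm good}\right]
=\Ex\left[\frac{\mathbf 1_{\rm good}}{\nu\sigma\Pi^2}\right]\le CL(x)^2 .
\end{equation}

By Rellich's theorem for analytic normal families \cite[chapter II]{kato},
$S(x)U$ has real-analytic eigenvalues $e^{i\alpha_m(x)}$ and orthonormal
eigenvectors $w^{(m)}(x)$, $m=1,\dots,d$. Differentiation gives
$\alpha_m'=\inner{w^{(m)}}{\Lambda w^{(m)}}\in[0,2\varphi']$. Almost surely the
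eigenvalues at $x=0$ are distinct and all $\alpha_m'(0)>0$. Then each $\alpha_m$
is strictly increasing. Moreover, there are only countably many $x$ at which two
eigenvalues meet or some $\alpha_m'$ vanishes.

Replacing $U$ by $e^{-i\vartheta}U$ preserves its distribution, the eigenvectors
and the quantities $\nu,\sigma,\Pi$. The real zeros of $q$ become the solutions
of $\alpha_m(x)\equiv\vartheta\pmod{2\pi}$. For all but countably many
$\vartheta$ they avoid the exceptional points. Thus, almost surely, at every
real zero the eigenvalue $1$ is simple and
$\abs{q'}=\abs p\varphi'\nu\,\Pi\ne0$.

If $S(z_0)Uw=w$ for some $z_0\in\C^+$ and $w\neq0$, the maximum principle gives
$SUw\equiv w$, which contradicts $\alpha_m'(0)>0$. So $q$ has no zeros in
$\C^+$, and by symmetry none in $\C^-$. Assertion (a) follows because each
$\alpha_m$ is strictly increasing with $\alpha_m'\le2\varphi'$. Since $u$ is
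independent of $U$, almost surely no $\inner u{w_j}$ vanishes, and the formula
for $\abs{c_j}$ follows.

Finally, average over $\vartheta$ and substitute $\vartheta=\alpha_m(x)$. For
every measurable $\Psi\ge0$ this gives
\[
\Ex\sum_j\Psi(\lambda_j,\nu_j,\sigma_j,\Pi_j)
=\frac d{2\pi}\int_\R\Ex\left[\nu\,\Psi(x,\nu,\sigma,\Pi)\right]\varphi'(x)\,dx,
\]
where the subscript $j$ denotes the value at $(\lambda_j,w_j)$. Together with
\eqref{eq:moments}, this proves (c). It also bounds the expected number of zeros
that are not good by $C\int\varphi'(x)(1+x^2)^{-1}dx$, which is finite by
\eqref{eq:linear}.
\end{proof}

\begin{lemma}\label{lem:fractions}
Almost surely $\sum\abs{c_j}/(1+\abs{\lambda_j})<\infty$, the function
\[
R(z):=\sum_j\frac{c_jw_j}{z-\lambda_j}
\]
lies in $\cN^+$ and $\cN^-$, and $\inner u{R(z)}=1/q(z)$.
\end{lemma}

\begin{proof}
Since $\xi_j\le2^d\xi_j^2$, lemma~\ref{lem:random} gives
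\[
\Ex\sum_{j\ \rm good}\frac{\abs{c_j}}{1+\abs{\lambda_j}}
\le C\int_\R\frac{L(t)^2\,dt}{\abs{p(t)}(1+\abs t)}<\infty ,
\]
and only finitely many terms are left out. Each entry of $R$ is then a linear
combination of Herglotz functions, so $R\in\cN^\pm$. Also $R(iy)\to0$ as
$\abs y\to\infty$.

The function $\Delta:=1/q-\inner uR$ is entire. In $\C^+$ the eigenvalues of
$I-SU$ have positive real part, and so does a $d$-th root of $\det(I-SU)$. This
determinant is therefore outer, and its modulus at $iy$ is at least $cy^{-d}$
for $y\ge1$. Recall that $\abs p\ge1$ in $\C^+$ and that $q^\#/q$ is constant.
It follows that $\Delta$ lies in $\cN^\pm$ and is polynomially bounded on the
imaginary axis. By (F2) and the Phragm\'en--Lindel\"of principle, $\Delta$ is a
polynomial.

The random variables $d\log2-\log\abs{\det(I-S(iy)U)}$ are nonnegative.
Averaging over $U\mapsto e^{i\vartheta}U$ shows that their mean is $d\log2$. By
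Fatou's lemma, almost surely they stay bounded along some sequence of integers
$y\to\infty$. Furthermore $1/p(iy)\to0$, because $1/p$ is the Poisson integral
of a function vanishing at infinity. So $\Delta(iy)\to0$ along that sequence,
and $\Delta=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(ii)]
The function $f:=(F-GU)R$ is entire, since $F-GU$ annihilates $w_j$ at
$\lambda_j$. Complete $u$ to an orthonormal basis $u,u_2,\dots,u_d$. By
lemma~\ref{lem:fractions},
\[
\det\big(f,(F-GU)u_2,\dots,(F-GU)u_d\big)
=q\inner uR\det(u,u_2,\dots,u_d)
\]
is a nonzero constant. The last $d-1$ columns lie in $\cB_n$. By
proposition~\ref{prop:model}, it remains to show that $f\in\cB_n$ almost surely.

The two functions $(z\pm i)^{-n}E_\pm^{-1}f$ lie in $\cN^\pm$ and have equal
norms almost everywhere on $\R$. Write $f=Fg$ with $g:=(I-SU)R$, and put
$\rho(x):=\norm{(x+i)^{-n}E_+(x)^{-1}F(x)}^2$. This function is integrable and
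does not depend on $U$ or $u$. By (F1) it suffices to prove that
$\int\rho\abs g^2dx<\infty$.

Because $(I-S(x)U)w_j=(S(\lambda_j)-S(x))Uw_j$, we have
\[
\abs{g(x)}\le\sum_j\xi_j\,\beta(x,\lambda_j).
\]
The finitely many terms that are not good are bounded in $x$, by
lemma~\ref{lem:beta}. The sum $g_1(x)$ of the good terms satisfies
\begin{equation}\label{eq:CS}
g_1(x)^2\le\Big(\sum_j\beta(x,\lambda_j)L(\lambda_j)^{-1-\eta}\Big)
\Big(\sum_{j\ \rm good}\xi_j^2\,\beta(x,\lambda_j)L(\lambda_j)^{1+\eta}\Big).
\end{equation}
Considering separately $\abs s\le\abs{s-y}$ and $\abs s>\abs{s-y}$, one sees
that
\[
\sup_{y\in\R}\int_\R\frac{L(s)^{-1-\eta}}{1+\abs{s-y}}\,ds
\le2\int_\R\frac{L(s)^{-1-\eta}}{1+\abs s}\,ds<\infty .
\]
By \eqref{eq:linear}, both $L(\varphi(t))$ and $L(\psi(t))$ are at most $CL(t)$.
So the first bound of lemma~\ref{lem:beta} and lemma~\ref{lem:random}(a) show
that the first factor in \eqref{eq:CS} is at most a constant independent of $x$,
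$U$ and $u$. By lemma~\ref{lem:random}(c) and the second bound of
lemma~\ref{lem:beta}, the mean of the second factor is at most
\[
C\int_\R\beta(x,t)L(t)^{3+\eta}\varphi'(t)\,dt
\le C\int_\R\frac{L(\psi(t))^{-1-\eta}\,\psi'(t)}{1+\abs{\psi(x)-\psi(t)}}\,dt
\le C .
\]
Thus $\Ex\,g_1(x)^2\le C$ uniformly in $x$. By Fubini's theorem,
$\int\rho\,g_1^2\,dx$ is almost surely finite, which completes the proof.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

For every finite $d$, the existence of a polynomial gauge is decided by the
eigenvalues and norming vectors of one selfadjoint extension, with no density
condition on the eigenvalues. As for the degree, assume (P) and let $s_0$ be the
infimum of those $s$ for which $\Sigma(s,0)<\infty$. By
theorem~\ref{thm:main}, $A$ is $n$-entire for all $n>s_0$ and for no $n<s_0$. So
the least degree of a gauge is determined unless $s_0\in\Z^+$, in which case it
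is $s_0$ or $s_0+1$.

For $d=1$ this borderline is settled by theorem~\ref{thm:main}(i). For $d\ge2$
we have not decided the case in which $\Sigma(n,0)$ is finite but
$\Sigma(n,\kappa)$ is infinite for every $\kappa>8/d$. Such operators are weakly
$n$-entire and $(n+1)$-entire. They would be $n$-entire if the finite sum of
determinants supplied by lemma~\ref{lem:tensor} could always be replaced by a
single one.

\begin{thebibliography}{99}

\bibitem{BBK} Baranov A, Bessonov R and Kapustin V 2011 Symbols of truncated
Toeplitz operators {\it J. Funct. Anal.} {\bf 261} 3437--3456

\bibitem{BY} Baranov A D and Yakubovich D V One-dimensional perturbations of
unbounded selfadjoint operators with empty spectrum \texttt{arXiv:1304.5800}

\bibitem{DD} Derkach V and Dym H 2021 Functional models for entire symmetric
operators in rigged de Branges Pontryagin spaces {\it J. Funct. Anal.}
{\bf 280} 108776

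\bibitem{DS} Dym H and Sarkar S 2017 Multiplication operators with deficiency
indices $(p,p)$ and sampling formulas in reproducing kernel Hilbert spaces of
entire vector valued functions {\it J. Funct. Anal.} {\bf 273} 3671--3718

\bibitem{gorbachuk} Gorbachuk M L and Gorbachuk V I 1997 {\it M. G. Krein's
Lectures on Entire Operators} (Basel: Birkh\"auser)

\bibitem{kato} Kato T 1976 {\it Perturbation Theory for Linear Operators} 2nd
edn (Berlin: Springer)

\bibitem{krein} Krein M G 1949 Fundamental propositions of the representation
theory of Hermitian operators with deficiency indices $(m,m)$ {\it Ukrain. Mat.
Zh.} {\bf 2} 3--66 (in Russian)

\bibitem{levin} Levin B Ya 1996 {\it Lectures on Entire Functions} (Providence:
American Mathematical Society)

\bibitem{MO} Marchenko V A and Ostrovskii I V 1975 A characterization of the
spectrum of Hill's operator {\it Mat. Sb.} {\bf 97(139)} 540--606 (in Russian)

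\bibitem{RR} Rosenblum M and Rovnyak J 1994 {\it Topics in Hardy Classes and
Univalent Functions} (Basel: Birkh\"auser)

\bibitem{sherstyukov} Sherstyukov V B 2011 Expanding the reciprocal of an entire
function with zeros in a strip in a Kre\u{\i}n series {\it Sb. Math.} {\bf 202}
1853--1871

\bibitem{STT} Silva L O, Teschl G and Toloza J H 2015 Singular Schr\"odinger
operators as self-adjoint extensions of $N$-entire operators {\it Proc. Amer.
Math. Soc.} {\bf 143} 2103--2115

\bibitem{ST} Silva L O and Toloza J H The class of $n$-entire operators
\texttt{arXiv:1208.2218}

\bibitem{survey} Silva L O and Toloza J H De Branges spaces and Krein's theory
of entire operators \texttt{arXiv:1309.1991}

\bibitem{WM} Wiener N and Masani P 1957 The prediction theory of multivariate
stochastic processes I {\it Acta Math.} {\bf 98} 111--150

\bibitem{woracek} Woracek H 2000 De Branges spaces of entire functions closed
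under forming difference quotients {\it Integr. Equ. Oper. Theory} {\bf 37}
238--249

\bibitem{woracek2} Woracek H 2011 Existence of zerofree functions $N$-associated
to a de Branges Pontryagin space {\it Monatsh. Math.} {\bf 162} 453--506

\end{thebibliography}
\end{document}
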